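\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\tE}{\tilde E}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\sg}{\operatorname{sg}}

\begin{document}
\title{The $\Z/p$ ordinary cohomology of $B_GU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\Z/p$. For every prime $p$ and every $n$, we determine the ordinary
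$G$-cohomology ring of $B_GU(n)$, with Burnside ring coefficients, in the
extended grading of Costenoble and Waner. The cases known before were $n=1$
and $p=n=2$. The ring is described by symmetric polynomials over $\F_p$ with
prescribed multiplicities, and it is free over the cohomology of a point.
In a subgroup of gradings that contains $RO(G)$ and the dimension of the
canonical bundle, we give a basis indexed by partitions and a finite set of
generating Chern classes. For odd $p$, the whole ring is finitely generated
if and only if $n=1$ or $(p,n)=(3,2)$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Nonequivariantly, the theory of Chern classes rests on the isomorphism
$H^*(BU(n))\cong\Z[c_1,\dots,c_n]$. An equivariant version needs a cohomology
theory in which every bundle has an Euler class, and $RO(G)$-graded Bredon
cohomology is not such a theory, because the fibers of a bundle can be
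different representations over different components of the fixed set.
Costenoble and Waner \cite{CW} removed this obstacle by enlarging the grading
to $RO(\Pi_GB)$, the group of representations of the equivariant fundamental
groupoid of the base.

Few classifying spaces have been calculated in that grading. Extending the
$RO(G)$-graded calculation of Lewis \cite{Le}, Costenoble \cite{Co2,Co} showed
for $G=\Z/p$ that the cohomology of $B_GU(1)$ is free over the cohomology of a
point, and gave a basis, generators, and relations. For $G=\Z/2$, Costenoble and
Hudson did the same for $B_GU(2)$ \cite{CH1} and for the rank two torus
\cite{CH2}, and Beaudry, Lewis, May, Pauli, and Tatum treated $B_GO(1)$ with
mod~$2$ coefficients \cite{BLMPT}. The problem of general $n$ is raised in the
introduction to \cite{CH1}, which points out that for $n>2$ Euler classes no
longer provide candidates for the generators. Related results in $RO(G)$
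grading include the freeness theorem of Ferland and Lewis \cite{FL} for the
homology of even cell complexes, Dugger's work on real Grassmannians \cite{Du},
and the rational calculation of Georgakopoulos \cite{Ge}.

In this paper we calculate the cohomology of $B_GU(n)$ for $G=\Z/p$, for all
$n$ and $p$ and in all gradings. Part~1 collects what we need about symmetric
polynomials and about the cohomology of a point.

Part~2 contains the calculation. The components of $B_GU(n)^G$ correspond to
the points of $\F_p^n$ up to permutation. Theorem~\ref{thm:ring} says that a
class in even grading is a symmetric polynomial over $\F_p$, of bounded degree
and with prescribed multiplicities at those points, together with integral
lifts of its leading forms. The groups in odd grading are the obstruction
groups of the same interpolation problem. Theorem~\ref{thm:free} shows that the
cohomology is free over the cohomology of a point. We then consider the
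\emph{affine} gradings, which include $RO(G)$ and the dimension of the
canonical bundle twisted by any character. In these gradings,
Theorem~\ref{thm:basis} gives a basis indexed by partitions and
Theorem~\ref{thm:generators} gives a finite set of generating Chern classes.
When $n=1$ every grading is affine, and we recover the freeness theorem and the
generators of \cite{Co}.

One would like finitely many classes to generate in all gradings, as they do in
the cases known before. Part~3 shows that this is almost always false.
By Theorem~\ref{thm:classification}, for odd $p$ the cohomology of $B_GU(n)$ is a
finitely generated algebra over the cohomology of a point exactly when $n=1$ or
$(p,n)=(3,2)$. For $p=2$ and $n\geq3$ we reduce the question to one about an
explicit ring of polynomials, but we do not decide it. Everything in Part~2
holds for $p=2$.

Several ideas are borrowed. The use of $EG$ and $\tE G$ follows \cite{Co}. For
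$p=2$, the pullback square that we use in even gradings appears in \cite{CH1},
as does a criterion for a basis by restriction to the underlying space and the
fixed set. The affine gradings are analogous to the restricted gradings for
tori in \cite{CH2}. The link between multiplicity conditions and failure of
finite generation is due to Nagata \cite{Na}. The idea that makes it work over
a finite field, to find a divisor class of infinite order on the generic fiber
of a fibration, is taken from Totaro \cite{To}, and we also use one of his
theorems for the case $(3,2)$.

\part{Preliminaries}

\section{Symmetric polynomials with prescribed multiplicities}

Let $\Lambda=\Z[x_1,\dots,x_n]^{\Sigma_n}$, graded by polynomial degree, and let
$c_j$ be the $j$th elementary symmetric polynomial. A bar denotes reduction
modulo $p$, and $[f]_j$ is the part of $f$ of degree $j$. We put $\Lambda_d=0$
unless $d$ is a nonnegative integer.

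Let $\PP=\F_p^n/\Sigma_n$, and choose a representative $(P_1,\dots,P_n)$ of each
$P\in\PP$. Let $n_k(P)$ be the number of coordinates equal to $k$, let
$\Sigma_P\cong\prod_k\Sigma_{n_k(P)}$ be the stabilizer, and put
$\Lambda^P=\Z[x_1,\dots,x_n]^{\Sigma_P}$. For $f\in\bL$ let
\[
 T_Pf=f(x_1+P_1,\dots,x_n+P_n)\in\bL^P.
\]
The \emph{multiplicity} $v_P(f)$ is the lowest degree of a term of $T_Pf$.

\begin{definition}
For a real number $d$ and $m\in\Z^\PP$, let
\[
 F_d=\{f\in\bL\mid\deg f\leq d\},\qquad
 I_m=\{f\in\bL\mid v_P(f)\geq m_P\text{ for all }P\}.
\]
Let $\RR$ be the ring graded on $\Z\times\Z^\PP$ with $\RR_{d,m}=F_d\cap I_m$.
For $r\in\Z$, we write $m+r$ for the result of adding $r$ to every entry of $m$.
\end{definition}

\begin{lemma}\label{lem:interp}
The maps $T_P$ induce an isomorphism
$\bL/I_m\cong\bigoplus_P\bL^P/\bL^P_{\geq m_P}$.
\end{lemma}

\begin{proof}
Only surjectivity needs proof. Let $N\geq\max_Pm_P$ be a power of $p$ and put
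$E_P=\prod_i(1-(x_i-P_i)^{p-1})^N$. This polynomial is $\Sigma_P$-invariant. It
agrees with $1$ to order $N$ at $P$ and vanishes to order $N$ at every other
point of $\F_p^n$. Given elements $g_P\in\bL^P$, a preimage is
$\sum_P\sum_{\pi\in\Sigma_n/\Sigma_P}\pi\bigl(E_P\cdot g_P(x-P)\bigr)$.
\end{proof}

\begin{definition}
Fix $m$. The \emph{weight} of a nonzero $f\in\bL$ is the largest $r$ with
$f\in I_{m+r}$. A basis of $\bL$ is \emph{adapted} to $m$ if each $F_d$ and each
$I_{m+r}$ is spanned by the basis elements that it contains.
\end{definition}

\begin{lemma}\label{lem:adapted}
Every $m$ has an adapted basis. In any adapted basis, the forms $[f]_d$ of the
elements of degree $d$ are a basis of $\bL_d$, and the vectors
$([T_Pf]_{m_P+r})_P$ of the elements of weight $r$ are a basis of
$\bigoplus_P\bL^P_{m_P+r}$.
\end{lemma}

\begin{proof}
The space $J(d,r)=F_d\cap I_{m+r}$ is finite dimensional, and it vanishes if
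$d<0$ or if $r$ is large compared to $d$. For integers $d$ and $r$, choose a
basis $X(d,r)$ of a complement to $J(d-1,r)+J(d,r+1)$ in $J(d,r)$. By induction,
the sets $X(d',r')$ with $d'\leq d$ and $r'\geq r$ span $J(d,r)$. Since
$J(d-1,r)\cap J(d,r+1)=J(d-1,r+1)$, their cardinalities sum to $\dim J(d,r)$, so
they form a basis of it. The union of all the $X(d,r)$ is therefore adapted.
The last claims describe $F_d/F_{d-1}$ and, by Lemma~\ref{lem:interp},
$I_{m+r}/I_{m+r+1}$.
\end{proof}

\section{Summary of the cohomology of a point}

From now on $G=\Z/p$ and all equivariant cohomology has coefficients in the
Burnside ring Mackey functor. We work at level $G/G$ unless we say otherwise.
As in \cite{Co}, $H^\bullet_G$ denotes $RO(G)$ grading and $H_G^*$ the extended
grading. Put
\[
 \HH=H_G^\bullet(\mathrm{pt}),\qquad \HH_h=H_G^\bullet(EG),\qquad
 \tilde\HH=\tilde H_G^\bullet(\tE G).
\]
Let $\C_k$ be the character on which a chosen generator acts by
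$e^{2\pi ik/p}$, and let $\MM_k$ be the underlying real representation. For
$1\leq k\leq p/2$, the ring $\HH$ contains the Euler class $e_k$ in grading
$\MM_k$ and the orientation class $\xi_k$ in grading $\MM_k-2$. Let
$\epsilon=e_1$ if $p$ is odd. If $p=2$, let $\epsilon$ be the Euler class of the
sign representation, so that $\epsilon^2=e_1$.

Write $|\alpha|$ and $\alpha^G$ for the dimension and the fixed dimension of
$\alpha\in RO(G)$. We call $\alpha$ \emph{even} or \emph{odd} according to the
parity of $\alpha^G$. For even $\alpha$ put $d=|\alpha|/2$ and $m=\alpha^G/2$;
when $p=2$, $d$ can be a half-integer. Let $RO_0(G)$ be the subgroup where
$d=m=0$. Define a homomorphism $\nu\colon RO(G)\to\F_p^\times$ by $\nu(1)=1$ and
$\nu(\MM_k)=k$ for $1\leq k\leq p/2$ (and $\nu=1$ if $p=2$). Note that
$\pm\nu(RO_0(G))=\F_p^\times$.

The following restates the calculation of Stong and Lewis \cite{Le}, in the
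form given in \cite[\S4]{Co}.

\begin{proposition}\label{prop:point}
Let $\alpha\in RO(G)$ be even.
\begin{enumerate}
\item $\HH_h=\Z[\epsilon,\xi_k^{\pm1}]/(p\epsilon)$, which vanishes in odd
gradings. Setting $\epsilon$ and the $\xi_k$ equal to $1$ identifies
$\HH_h^\alpha$ with $\Z$, $\F_p$, or $0$ according as $d=0$, $d>0$, or $d<0$.
\item There is a ring map $\Phi\colon\HH\to\Z$ that vanishes in gradings with
nonzero fixed dimension. The map $\HH^\alpha\to\HH_h^\alpha\oplus\Z$ given by
restriction and $\Phi$ is injective. Its image consists of the pairs $(a,b)$
such that
\[
 b=0\ \ (m<0),\qquad \bar a=\nu(\alpha)\bar b\ \ (m=0),\qquad
 \bar a=0\text{ and }b=0\ \ (m>0).
\]
\item $\tilde\HH$ vanishes in gradings with negative fixed dimension, and
$\epsilon$ acts invertibly on it. The connecting map induces a map
$\partial\colon\HH_h[\epsilon^{-1}]^\alpha=\F_p\to\tilde\HH^{\alpha+1}$. It is an
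isomorphism if $m>0$, and its target is zero if $m\leq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (3) are the calculations for $EG$ and $\tE G$ in \cite[\S4]{Co}.
It is also shown there that inverting the Euler classes in $\HH$ gives a
Laurent ring on them with $\xi_1$ adjoined, subject to $p\xi_1=0$. We obtain
$\Phi$ by sending the Euler classes to $1$ and $\xi_1$ to $0$.

For (2) we go through the additive generators listed there, in the notation
used there. If $m<0$, then $\HH^\alpha\cong\HH_h^\alpha$. If $m>0$, the group is
zero unless $d=0$, when it is generated by a transfer with image $(p,0)$. Let
$m=0$ and $p$ be odd, and write $\alpha=\beta+d\MM_1$ with $\beta\in RO_0(G)$. For
$d>0$ the group is infinite cyclic on $\mu^{\beta,a}e_1^d$, with image
$(\nu(\alpha),1)$. For $d=0$ it has a basis $\mu^{\beta,a}$, $\tau(\iota^\beta)$,
with images $(a,1)$ and $(p,0)$, where $\bar a=\nu(\alpha)$. For $d<0$ it is
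infinite cyclic on $\mu^{\beta,a}e_1^{d}\kappa$, with image $(0,p)$. The case
$p=2$ is the same, with $1$ for $\mu^{\beta,a}$ and $\epsilon^{2d}$ for $e_1^d$.
\end{proof}

\part{The cohomology of $B_GU(n)$}

\section{The topology of $B_GU(n)$}

Let $B=B_GU(n)$ be the Grassmannian of $n$-planes in $\bigoplus_k\C_k^\infty$,
with canonical bundle $\omega$. A fixed plane is the sum of its isotypic parts,
so
\[
 B^G=\coprod_{P\in\PP}B_P,\qquad B_P=\prod_{k\in\F_p}BU(n_k(P)),\qquad
 \omega|B_P=\bigoplus_k\omega_k\otimes\C_k,
\]
where $\omega_k$ is the canonical bundle of the $k$th factor. We identify
$H^*(B_P;\Z)$ with $\Lambda^P$ by taking the $x_i$ with $P_i=k$ to be the Chern
roots of $\omega_k$.

Because $B$ and all the $B_P$ are simply connected, the argument of
\cite[\S5]{Co} identifies $RO(\Pi_GB)$ with the group of families
$\alpha=(\alpha_P)\in RO(G)^\PP$ in which $|\alpha_P|$ and the parity of
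$\alpha_P^G$ do not depend on $P$. The constant families form $RO(G)$. We grade
on this group with the conventions of \cite[\S13]{Co}. In particular, the
nonequivariant orientations of the $\alpha_P$ are identified with one another,
compatibly with sums, and over $B_P$ the theory in grading $\alpha$ is the
$RO(G)$-graded theory in grading $\alpha_P$.

Call $\alpha$ \emph{even} if the $\alpha_P$ are even. We then put
\[
 d=d(\alpha)=|\alpha_P|/2,\qquad m=m(\alpha)=(\alpha_P^G/2)_P\in\Z^\PP.
\]
Every odd grading is $\alpha+1$ for an even $\alpha$. For
$(d,m)\in\Z\times\Z^\PP$, let $\langle d,m\rangle$ be the grading with components
$2m_P+(d-m_P)\MM_1$; it is additive in $(d,m)$. The gradings with invariants
$(d,m)$ form the coset $\langle d,m\rangle+RO_0(\Pi_GB)$, where
$RO_0(\Pi_GB)=RO_0(G)^\PP$ is free abelian of finite rank.

\section{The cohomologies of $B_GU(n)^G$ and $B_GU(n)\times EG$}

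\begin{proposition}\label{prop:fixed}
For $Y=S^0$, $EG_+$, or $\tE G$, there is an isomorphism
\[
 \tilde H_G^\bullet((B_P)_+\wedge Y)\cong\Lambda^P\otimes\tilde H_G^\bullet(Y),
\]
with $\Lambda^P_j$ in grading $2j$. These isomorphisms respect products and the
long exact sequence of $EG_+\to S^0\to\tE G$.
\end{proposition}

\begin{proof}
Since $G$ acts trivially on $B_P$, its integer-graded cohomology is
$H^*(B_P;A(G))$, which contains $\Lambda^P$. The external product gives the map.
The space $B_P$ has only even cells, finitely many in each dimension, so the map
is an isomorphism for each skeleton by induction. For fixed $\alpha$ we have
$\tilde H_G^{\alpha-j}(Y)=0$ for large $j$, so we can pass to the limit.
\end{proof}

By Proposition~\ref{prop:point}(1), $H_G^*(B_P\times EG)$ therefore vanishes in
odd gradings. In an even grading $\alpha$ it is
$\Lambda^P_d\oplus\bigoplus_{j<d}\bL^P_j$. We regard an element as a pair
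$(h,h_\infty)$, where $h\in\bL^P$ has degree at most $d$ and
$h_\infty\in\Lambda^P_d$ reduces to $[h]_d$. Pairs multiply entry by entry.

\begin{proposition}\label{prop:borel}
$H_G^*(B\times EG)$ vanishes in odd gradings. In an even grading $\alpha$ it is
the group of pairs $(f,f_\infty)\in F_d\times\Lambda_d$ with
$\bar f_\infty=[f]_d$. Restriction to $B_P\times EG$ is
$(f,f_\infty)\mapsto(T_Pf,f_\infty)$.
\end{proposition}

\begin{proof}
For $O=(0,\dots,0)$, the inclusion $B_O\to B$ is a nonequivariant equivalence, so
$B_O\times EG\to B\times EG$ is a $G$-equivalence. This gives the first two
statements. It also shows that the ring is generated by $\epsilon$, the classes
$(1,1)$ in the even gradings with $d=0$, and the classes $c_j$ in integer grading
$2j$. It is enough to check the formula on these.

The formula is clear for $\epsilon$. When $d=0$, both groups are $\Z$ and are
detected nonequivariantly, so $(1,1)$ restricts to $(1,1)$. In integer grading,
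the cohomology of a free $G$-space is the integral cohomology of its orbit
space, and $c_j$ is the $j$th Chern class of the Borel construction on $\omega$.
Over $B_P\times BG$ that bundle has Chern roots $x_i+P_it$, where
$t=\xi_1^{-1}e_1$ is the first Chern class of $\C_1$. Our identification sets
$t=1$, and the formula follows.
\end{proof}

\section{The multiplicative structure of the cohomology of $B_GU(n)$}

\begin{theorem}\label{thm:ring}
Let $p$ be any prime, let $n\geq0$, and let $\alpha\in RO(\Pi_GB)$ be even, with
invariants $d$ and $m$.
\begin{enumerate}
\item $H_G^\alpha(B)$ is the group of tuples $(f,f_\infty,(f_P)_{P\in\PP})$ with
\[
 f\in F_d\cap I_m,\qquad f_\infty\in\Lambda_d,\qquad f_P\in\Lambda^P_{m_P},
\]
such that $\bar f_\infty=[f]_d$ and $\nu(\alpha_P)\bar f_P=[T_Pf]_{m_P}$ for all
$P$.
\item $H_G^{\alpha+1}(B)=\bL/(F_d+I_m)$.
\item Tuples multiply entry by entry. A tuple acts on the odd groups as
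multiplication by $f$. The product of two odd classes is zero.
\end{enumerate}
The case $n=0$ describes $\HH$, and the map $\HH\to H_G^*(B)$ is induced by the
inclusion of the constant polynomials. Restriction to level $G/e$ takes a tuple
to $f_\infty$.
\end{theorem}

\begin{proof}
The space $B$ is the homotopy pushout of
$B^G\leftarrow B^G\times EG\to B\times EG$, as one checks on fixed sets and on
underlying spaces. Since $H_G^{\alpha-1}(B^G\times EG)=0$, the Mayer--Vietoris
sequence shows that $H_G^\alpha(B)$ is the pullback of
\[
 H_G^\alpha(B\times EG)\longrightarrow\bigoplus_PH_G^\alpha(B_P\times EG)
 \longleftarrow\bigoplus_PH_G^\alpha(B_P).
\]
We have $H_G^\alpha(B_P)=\bigoplus_j\Lambda^P_j\otimes\HH^{\alpha_P-2j}$. By
Proposition~\ref{prop:point}(2), an element of this group is a pair
$(h,h_\infty)\in H_G^\alpha(B_P\times EG)$ in which $h$ has no terms of degree
less than $m_P$, together with an element $f_P\in\Lambda^P_{m_P}$ such that
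$\nu(\alpha_P)\bar f_P=[h]_{m_P}$. Here $f_P$ is the image under
$1\otimes\Phi$. Proposition~\ref{prop:borel} now gives (1). All the maps used
are ring maps, so tuples multiply entry by entry.

For (2), consider the exact sequence
\[
 H_G^\alpha(B\times EG)\xrightarrow{\partial}
 \tilde H_G^{\alpha+1}(B_+\wedge\tE G)\to H_G^{\alpha+1}(B)\to0.
\]
The inclusion of $B^G$ becomes an equivalence after smashing with $\tE G$. So, by
Propositions~\ref{prop:fixed} and~\ref{prop:point}(3), the middle group is
$\bigoplus_P\bL^P/\bL^P_{\geq m_P}$, identified as the quotient of
$H_G^*(B^G\times EG)[\epsilon^{-1}]$ given by the connecting map. By naturality,
$\partial(f,f_\infty)=(T_Pf)_P$, and a tuple acts on the middle group as
multiplication by $(T_Pf)_P$. Lemma~\ref{lem:interp} gives (2) and the action
on the odd groups.

A product of two odd classes restricts to zero on $B\times EG$, so it has $f=0$
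and $f_\infty=0$. It is killed by $p$, so every $f_P$ is zero too. The last two
statements are clear from the construction.
\end{proof}

We call $f$ the \emph{polynomial part} of the tuple, and we call the tuple a
\emph{lift} of $f$ to grading $\alpha$. Every $f\in F_d\cap I_m$ has a lift. The
differences of its lifts form the subgroup
$p\Lambda_d\oplus\bigoplus_Pp\Lambda^P_{m_P}$.

\section{The additive structure of the cohomology of $B_GU(n)$}

As an $\HH$-module, $H_G^*(B)$ is the direct sum of its parts
$H_G^{\alpha+\bullet}(B)$, one for each coset of $RO(G)$. Fix an even
representative $\alpha$ and put $m=m(\alpha)$. Let $\{f_i\}$ be a basis adapted
to $m$, where $f_i$ has degree $d_i$ and weight $w_i$. Let
$z_i=(f_i,f_{i,\infty},(f_{i,P}))$ be a lift of $f_i$ to a grading
$\alpha_i\in\alpha+RO(G)$ with invariants $(d_i,m+w_i)$.

\begin{proposition}\label{prop:criterion}
The $z_i$ are an $\HH$-basis of $H_G^{\alpha+\bullet}(B)$ provided that
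\begin{enumerate}
\item for each $d$, the $f_{i,\infty}$ with $d_i=d$ are a basis of $\Lambda_d$,
and
\item for each $r$, the $(f_{i,P})_P$ with $w_i=r$ are a basis of
$\bigoplus_P\Lambda^P_{m_P+r}$.
\end{enumerate}
Without these hypotheses, the $z_i$ are still a basis after localization at $p$.
\end{proposition}

\begin{proof}
Let $\gamma\in\alpha+RO(G)$ be even with invariants $(d,m+r)$. A tuple in grading
$\gamma$ has unique expansions
\[
 f=\sum_{d_i\leq d,\ w_i\geq r}a_if_i,\qquad
 f_\infty=\sum_{d_i=d}b_if_{i,\infty},\qquad
 (f_P)_P=\sum_{w_i=r}b_i'\,(f_{i,P})_P,
\]
with $a_i\in\F_p$ and $b_i,b'_i\in\Z$. Set all other coefficients equal to zero.
We have $\nu(\gamma_P)=\nu(\gamma-\alpha_i)\nu((\alpha_i)_P)$. So, by the linear
independence in Lemma~\ref{lem:adapted}, the conditions of
Theorem~\ref{thm:ring}(1) are equivalent to
\[
 \bar b_i=a_i\ \text{ when }d_i=d,\qquad
 \nu(\gamma-\alpha_i)\bar b_i'=a_i\ \text{ when }w_i=r.
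\]
By the case $n=0$ of that theorem, these say exactly that $(a_i,b_i,b_i')$ is an
element of $\HH^{\gamma-\alpha_i}$. Hence
$\bigoplus_i\HH^{\gamma-\alpha_i}z_i\to H_G^\gamma(B)$ is an isomorphism.

The group $H_G^{\gamma+1}(B)=\bL/(F_d+I_{m+r})$ has as a basis the $f_i$ with
$d_i>d$ and $w_i<r$. For these $i$, $\HH^{\gamma-\alpha_i+1}=\F_p$, and its
generator $1$ multiplies $z_i$ to the class of $f_i$. For all other $i$, that
group is zero. So we also have an isomorphism in odd gradings.

By Lemma~\ref{lem:adapted}, (1) and (2) always hold modulo $p$, hence over
$\Z_{(p)}$. The same argument then proves the last statement.
\end{proof}

\begin{theorem}\label{thm:free}
For all $p$ and $n$, $H_G^*(B_GU(n))$ is a free $\HH$-module. Any basis adapted
to $m(\alpha)$ lifts, after multiplying its elements by scalars in
$\F_p^\times$, to a basis of $H_G^{\alpha+\bullet}(B)$. The same classes are a
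basis of the Mackey functor valued cohomology over that of a point.
\end{theorem}

\begin{proof}
Because $SL_N(\Z)\to SL_N(\F_p)$ is onto, a basis of $\F_p^N$ with determinant
$\pm1$ lifts to a basis of $\Z^N$. In each degree $d$, rescale one $f_i$ so that
the forms $[f_i]_d$ lift to a basis of $\Lambda_d$. These lifts will be the
$f_{i,\infty}$.

Next choose gradings $\alpha_i\in\alpha+RO(G)$ with invariants $(d_i,m+w_i)$. The
vectors
\[
 \bigl(\nu((\alpha_i)_P)^{-1}[T_Pf_i]_{m_P+r}\bigr)_P,\qquad w_i=r,
\]
form a basis of $\bigoplus_P\bL^P_{m_P+r}$. Adding $\beta\in RO_0(G)$ to one
$\alpha_i$ divides its vector by $\nu(\beta)$. Since
$\pm\nu(RO_0(G))=\F_p^\times$, we can arrange for each $r$ that the determinant
is $\pm1$. Lift these vectors to an integral basis, and take the lifts as the
$(f_{i,P})_P$. Proposition~\ref{prop:criterion} now applies. At level $G/e$ the
$z_i$ restrict to the $f_{i,\infty}$, which are a basis of $H^*(BU(n);\Z)$, and
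this gives the last statement.
\end{proof}

\section{Chern classes in the affine gradings}

\begin{definition}
A function $m\in\Z^\PP$ is \emph{affine} if $m_P=r+\sum_{i=1}^n\eta(P_i)$ for some
$r\in\Z$ and $\eta\colon\F_p\to\Z$. An even grading $\alpha$, and also
$\alpha+1$, is \emph{affine} if $m(\alpha)$ is. Let $H_G^{\aff}(B)$ and
$\RR^{\aff}$ be the subrings of $H_G^*(B)$ and $\RR$ in affine gradings.
\end{definition}

The affine gradings form a subgroup. It contains $RO(G)$, $RO_0(\Pi_GB)$, and the
dimension of $\omega\otimes\C_{-k}$, for which $m_P=n_k(P)$. When $n=1$ it is all
of $RO(\Pi_GB)$.

Fix $\eta$ and put $m_P=\sum_i\eta(P_i)$. Define polynomials $\phi_j\in\F_p[x]$ by
$\phi_0=1$ and $\phi_{j+1}=(x-k_j)\phi_j$, where $k_j$ is any $k\in\F_p$ that
minimizes $\operatorname{ord}_k\phi_j-\eta(k)$. Call this minimum $w_j$. Then
$j\mapsto(k_j,\operatorname{ord}_{k_j}\phi_j)$ is a bijection from $\Z_{\geq0}$ to
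$\F_p\times\Z_{\geq0}$ that lists the pairs $(k,i)$ in increasing order of
$i-\eta(k)$. It follows that
\begin{equation}\label{eq:N}
 w_j\geq t\iff j\geq N(t),\qquad\text{where }N(t)=\sum_k\max(t+\eta(k),0).
\end{equation}
For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$, put
$w(\lambda)=\sum_iw_{\lambda_i}$. Let $\phi_\lambda$ be the sum of
$\phi_{j_1}(x_1)\cdots\phi_{j_n}(x_n)$ over the distinct rearrangements
$(j_1,\dots,j_n)$ of $\lambda$.

\begin{theorem}\label{thm:basis}
The $\phi_\lambda$ are a basis adapted to $m$, and $\phi_\lambda$ has degree
$|\lambda|$ and weight $w(\lambda)$. If $m(\alpha)=m$, then
$H_G^{\alpha+\bullet}(B)$ has an $\HH$-basis consisting of one lift of each
$\phi_\lambda$, in a grading with invariants $(|\lambda|,m+w(\lambda))$.
\end{theorem}

\begin{proof}
The top form of $\phi_\lambda$ is the monomial symmetric polynomial of $\lambda$.
So the $\phi_\lambda$ are a basis, and those with $|\lambda|\leq d$ span $F_d$.
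Since $\operatorname{ord}_k\phi_j\geq w_j+\eta(k)$ for all $k$, we have
$\phi_\lambda\in I_{m+w(\lambda)}$.

By the bijection above, partitions correspond to multisets of size $n$ in
$\F_p\times\Z_{\geq0}$. Such a multiset is a point $P$ together with a monomial
basis element of $\Lambda^P$, and the element corresponding to $\lambda$ has
degree $m_P+w(\lambda)$. By Lemma~\ref{lem:interp}, the number of $\lambda$ with
$w(\lambda)<r$ is therefore the codimension of $I_{m+r}$. So the $\phi_\lambda$
with $w(\lambda)\geq r$ span $I_{m+r}$. Now apply Theorem~\ref{thm:free}. No
rescaling is needed, because the top forms already lift to a basis.
\end{proof}

\begin{definition}
Let $S=\{s_1,\dots,s_h\}$ be a nonempty subset of $\F_p$, in a fixed order, and
put $\psi_j(x)=(x-s_1)\cdots(x-s_j)$. For a partition $\lambda$ with at most $n$
parts and $\lambda_1\leq h$, the \emph{Chern polynomial} $c_{S,\lambda}$ is the
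sum of $\psi_{j_1}(x_1)\cdots\psi_{j_n}(x_n)$ over the distinct rearrangements of
$\lambda$. Put
\[
 m_{S,\lambda}(P)=\#\{i\mid\lambda_i=h\}-\#\{i\mid P_i\notin S\}.
\]
A \emph{Chern class} is a lift of $c_{S,\lambda}$ to the grading
$\langle|\lambda|,m_{S,\lambda}\rangle$.
\end{definition}

The lifts exist because a factor $\psi_h(x_i)$ vanishes at $P$ whenever
$P_i\in S$, so that $c_{S,\lambda}\in I_{m_{S,\lambda}}$. For example,
$c_{\{k\},(1^j)}=c_j(x_1-k,\dots,x_n-k)$, and its lifts play the role of the
$j$th Chern class of $\omega\otimes\C_{-k}$. Let $a\in\RR_{1,0}$ and
$u\in\RR_{0,-1}$ be the polynomial $1$. They are the polynomial parts of $e_1$
and $\xi_1$.

\begin{proposition}\label{prop:Raff}
$\RR^{\aff}$ is generated by $a$, $u$, and the elements
$c_{S,\lambda}\in\RR_{|\lambda|,m_{S,\lambda}}$.
\end{proposition}

\begin{proof}
Fix $\eta$ and $m$ as above, and let $\lambda$ be any partition with at most $n$
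parts. For $t\geq t_0=1-\max\eta$, let $S_t=\{k\mid t+\eta(k)\geq1\}$. This set is
nonempty and has $N(t)-N(t-1)$ elements, and $N(t_0-1)=0$. Let $\lambda^{(t)}$ be
the partition formed by columns $N(t-1)+1,\dots,N(t)$ of the diagram of
$\lambda$, and put
\[
 g_\lambda=\prod_{t\geq t_0}c_{S_t,\lambda^{(t)}}.
\]
For large $t$ the factor is $1\in\RR_{0,0}$. In the graded lexicographic order,
the leading monomial of $g_\lambda$ is $\prod_tx^{\lambda^{(t)}}=x^\lambda$. By
\eqref{eq:N}, row $i$ of $\lambda^{(t)}$ has length $|S_t|$ exactly when
$w_{\lambda_i}\geq t$. Also, $P_i\notin S_t$ exactly when $t\leq-\eta(P_i)$. Thus
\[
 \sum_{t\geq t_0}m_{S_t,\lambda^{(t)}}(P)
 =\sum_i(w_{\lambda_i}-t_0+1)-\sum_i(-\eta(P_i)-t_0+1)=w(\lambda)+m_P,
\]
and $g_\lambda$ lies in $\RR_{|\lambda|,m+w(\lambda)}$. The elements
$a^{d-|\lambda|}u^{w(\lambda)-r}g_\lambda$ with $|\lambda|\leq d$ and
$w(\lambda)\geq r$ lie in $\RR_{d,m+r}$ and have distinct leading monomials. By
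Theorem~\ref{thm:basis} their number is $\dim\RR_{d,m+r}$, so they span it.
\end{proof}

To pass from polynomials to cohomology we work at $p$ and away from $p$
separately. Let $\Gamma$ be either the group of affine gradings or all of
$RO(\Pi_GB)$, and let $H^\Gamma$ be the cohomology of $B$ in these gradings. By
Theorem~\ref{thm:ring},
\begin{equation}\label{eq:away}
 H^\Gamma[1/p]=Q_\infty\times\prod_PQ_P,\quad
 Q_\infty=\bigoplus_\alpha\Lambda_{d(\alpha)}[1/p],\quad
 Q_P=\bigoplus_\alpha\Lambda^P_{m_P(\alpha)}[1/p],
\end{equation}
where the sums are over the even $\alpha\in\Gamma$. Let $\Gamma_\infty$ and
$\Gamma_P$ be the groups of those $\alpha$ with $d=0$ and $m_P=0$, respectively.
Then $Q_\infty$ is a polynomial ring over $\Z[1/p][\Gamma_\infty]$ on the $c_j$,
and $Q_P$ is a polynomial ring over $\Z[1/p][\Gamma_P]$ on the $c_j(\omega_k)$.
Each variable may be placed in any grading with $d=j$, respectively $m_P=j$. In
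particular, $H^\Gamma[1/p]$ is a finitely generated ring.

\begin{lemma}\label{lem:generation}
Let $A\subset H^\Gamma$ be a graded $\HH$-subalgebra with $A[1/p]=H^\Gamma[1/p]$.
Suppose that, for every even $\alpha\in\Gamma$ with $d\in\Z$, each element of
$\RR_{d,m}$ has a lift in $A^\alpha$. Then $A=H^\Gamma$.
\end{lemma}

\begin{proof}
By the last statement of Proposition~\ref{prop:criterion}, $A$ contains a basis
of $H^\Gamma_{(p)}$ over $\HH_{(p)}$. So $H^\Gamma/A$ vanishes both after
localizing at $p$ and after inverting $p$.
\end{proof}

\begin{theorem}\label{thm:generators}
For all $p$ and $n$, the $\HH$-algebra $H_G^{\aff}(B_GU(n))$ is generated by the
Chern classes and the lifts of $1$ to the gradings $\pm\beta$, where $\beta$ runs
through a basis of $RO_0(\Pi_GB)$. In particular, it is finitely generated.
\end{theorem}

\begin{proof}
These classes lie in finitely many gradings, and each cohomology group is
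finitely generated, so the second claim follows from the first. Let $A$ be the
subalgebra that they generate. By Proposition~\ref{prop:Raff}, each element of
$\RR^{\aff}_{d,m}$ has a lift in $A$ to grading $\langle d,m\rangle$. Multiplying
by lifts of $1$ gives lifts to all the other gradings with these invariants.

It remains to show that $A[1/p]$ contains each factor of \eqref{eq:away}. In the
grading of any of our generators, $A$ contains all differences of lifts, so
$A[1/p]$ contains the whole group. This includes grading $0$ (take $S=\F_p$ and
$\lambda$ empty), so $A[1/p]$ contains the idempotents of \eqref{eq:away}.

Fix $P$. The ring $\HH$ supplies the units of $Q_P$ in the gradings
$\beta\in RO(G)$ with $\beta^G=0$, and the lifts of $1$ supply those in
$RO_0(\Pi_GB)$. Modulo these, $\Gamma_P$ is the group of affine functions that
vanish at $P$. That group is generated by the functions $n_k-n_k(P)$, and since
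their sum is zero they generate it as a monoid. Now for $0\leq j\leq n_k(P)$ and
$\lambda=(1^{n-n_k(P)+j})$ we have
\[
 m_{\{k\},\lambda}=n_k-n_k(P)+j.
\]
The gradings with $j=0$ supply the remaining units, and those with $j>0$ supply
the variables $c_j(\omega_k)$. So $Q_P\subset A[1/p]$.

Similarly, $\HH$ and the lifts of $1$ supply the units of $Q_\infty$ in the
gradings with $m$ constant. The gradings of the $c_{\{k\},\emptyset}$ have $d=0$
and $m=n_k-n$, and these functions generate the affine functions modulo constants
as a monoid. The grading of $c_{\{0\},(1^j)}$ supplies $c_j$. So
$Q_\infty\subset A[1/p]$, and Lemma~\ref{lem:generation} applies.
\end{proof}

\section{Comparison to earlier calculations}

Let $n=1$. In the notation of \cite{Co}, the Euler class $\chi^ic$ is a lift of
$x-i$, while the classes $\bar\xi^\alpha$ and $\bar\lambda^{\beta,b}$ are lifts of
$1$. The admissible monomials there are lifts of the $\phi_j$, for one way of
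breaking ties in the choice of the $k_j$. The main relation there, between
$\chi^ic\cdot\xi_{i,1}$ and $\chi^jc\cdot\xi_{j,1}$, has polynomial part
$x-i=(x-j)-(i-j)$. We have not listed defining relations for general $n$;
Theorem~\ref{thm:ring} gives all products directly.

Let $p=n=2$. The seven generators of \cite{CH1} are three lifts of $1$ and lifts
of $c_1$, $1+c_1$, $c_2$, and $1+c_1+c_2$. The lift of $c_1$ is the Euler class of
$\det\omega$. Its grading has $m=(1,0,1)$, which is not affine.

Finally, take $\eta=0$ in Theorem~\ref{thm:basis}, so that
$w_j=\lfloor j/p\rfloor$. The $RO(G)$-graded cohomology of $B_GU(n)$ then has one
basis element for each partition $\lambda$ with at most $n$ parts, in a grading
of dimension $2|\lambda|$ and fixed dimension $2\sum_i\lfloor\lambda_i/p\rfloor$.
For $n=1$ this is the pattern found by Lewis \cite{Le}.

\part{On finite generation}

\section{Reduction to the ring $\RR$}

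The aim of this part is the following result.

\begin{theorem}\label{thm:classification}
Let $p$ be odd and $n\geq1$. Then $H_G^*(B_GU(n))$ is a finitely generated
$\HH$-algebra if and only if $n=1$ or $(p,n)=(3,2)$.
\end{theorem}

The case $n=1$ is contained in Theorem~\ref{thm:generators}. The other cases
follow from the next proposition together with
Propositions~\ref{prop:large}, \ref{prop:two}, and~\ref{prop:three}. We use two
standard facts. If a finitely generated algebra over a field is graded on an
abelian group, then its part in any subgroup of gradings is finitely generated
(Gordan). So is its ring of invariants under a finite group (Noether).

\begin{proposition}\label{prop:reduction}
For any $p$ and $n$, $H_G^*(B)$ is finitely generated over $\HH$ if and only if
$\RR$ is finitely generated over $\F_p$.
\end{proposition}

\begin{proof}
Send odd classes to zero and even classes to their polynomial parts. For odd $p$
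this is a ring map from $H_G^*(B)$ onto $\RR$, and it takes $\HH$ onto
$\F_p[a,u]$. For $p=2$ the same holds with a square root of $a$ adjoined, and
$\RR$ is the part of the target with $d\in\Z$. This proves necessity.

Conversely, take lifts of finitely many homogeneous generators of $\RR$. Add a
lift of $1$ to each grading $\pm\beta$, for $\beta$ in a basis of $RO_0(\Pi_GB)$,
and finitely many homogeneous classes that generate the ring \eqref{eq:away} over
$\Z[1/p]$. By Lemma~\ref{lem:generation}, these generate $H_G^*(B)$.
\end{proof}

\begin{remark}
A transfer from level $G/e$ is killed by $\epsilon$, so its polynomial part is
zero. Hence the negative cases of Theorem~\ref{thm:classification} remain
negative if generators at level $G/e$ are allowed.
\end{remark}

Call $(d,m)$ \emph{effective} if $\RR_{d,m}\neq0$.

\begin{lemma}\label{lem:cone}
Suppose that $\delta,\ell\colon\Z\times\Z^\PP\to\Z$ are homomorphisms such that
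\begin{enumerate}
\item[(a)] on effective degrees, $\delta\geq0$, and $\delta=0$ implies $\ell=0$;
\item[(b)] $\ell$ is unbounded on a set of effective degrees on which $\delta$ is
constant.
\end{enumerate}
Then $\RR$ is not finitely generated.
\end{lemma}

\begin{proof}
Suppose that $\RR$ has finitely many homogeneous generators. By (a), there is a
constant $C$ such that $|\ell|\leq C\delta$ on their degrees. Every effective
degree is a sum of these, so it satisfies the same inequality. This contradicts
(b).
\end{proof}

Below, $\delta$ will have a positive coefficient on $d$ and a negative
coefficient on each $m_P$ that occurs in $\delta$ or $\ell$. It is then enough to
check (a) for $d=\deg f$ and $m_P=v_P(f)$, where $f$ is a nonzero polynomial.

\section{The case $n\geq3$}

\begin{proposition}\label{prop:large}
If $p$ is odd and $n\geq3$, then $\RR$ is not finitely generated.
\end{proposition}

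\begin{proof}
For $Q\in\{\pm1\}^n\subset\F_p^n$, let $\sg(Q)=\prod_iQ_i$ and write $m_Q$ for the
value of $m$ on the orbit of $Q$. Put
\[
 M_\pm=\sum_{\sg(Q)=\pm1}m_Q,\qquad \delta=2^{n-1}d-M_+-M_-,\qquad
 \ell=M_+-M_-.
\]
The functions $y_i=x_i^2-1$ are local coordinates at every $Q$. In these
coordinates,
\[
 c_n=x_1\cdots x_n=\sg(Q)\,\rho(y),\qquad \rho(y)=\prod_i(1+y_i)^{1/2},
\]
where each square root is the power series with constant term $1$.

\smallskip\noindent\textbf{Condition (a).}
Let $f\neq0$ have degree $d$ and multiplicities $m_Q$. Let $F$ be the product of
the $2^{n-1}$ polynomials obtained from $f$ by changing the signs of an even
number of variables. Then $F$ has degree $D=2^{n-1}d$, and it has multiplicity
$M_\pm$ at each $Q$ of sign $\pm1$. It is invariant under even sign changes, so
the exponents in each of its monomials all have the same parity. Hence
$F=U(y)+c_nV(y)$ with
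\[
 2\deg U\leq D,\qquad 2\deg V+n\leq D,
\]
and the series $U\pm\rho V$ vanishes to order $M_\pm$ at $y=0$.

Put $y=\tau s$, with $s=(s_1,\dots,s_n)$ a vector of indeterminates. We obtain
polynomials $U(\tau)$ and $V(\tau)$ over $\F_p(s)$, not both zero, that obey the
same degree bounds and satisfy
\begin{equation}\label{eq:pade}
 U(\tau)\pm\rho(\tau s)V(\tau)\equiv0\pmod{\tau^{M_\pm}}.
\end{equation}
These congruences are a homogeneous linear system for the coefficients of $U$ and
$V$, and its matrix has entries in $\F_p[s]$. The rank of the matrix cannot
increase under specialization. So the system has a nonzero solution for every
value of $s$ in every extension field of $\F_p$.

Let $\theta$ be an indeterminate, put $b=1/(1-\theta^2)$, and take
$s=(1,b,b,0,\dots,0)$. Then $\rho(\tau s)=(1+b\tau)(1+\tau)^{1/2}$. For a nonzero
solution over $\F_p(\theta)$, set
\[
 W(z)=U(z^2-1)+z\bigl(1+b(z^2-1)\bigr)V(z^2-1).
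\]
The two terms are the even and odd parts of $W$, so $W\neq0$. Since $n\geq3$, we
have $\deg W\leq D$. At $z=\pm1$, the function $\tau=z^2-1$ is a local coordinate
and $z=\pm(1+\tau)^{1/2}$. So \eqref{eq:pade} says that $W$ vanishes to order at
least $M_\pm$ at $\pm1$. Therefore $M_++M_-\leq D$, that is, $\delta\geq0$.

If $\delta=0$, then $W$ is a nonzero constant times $(z-1)^{M_+}(z+1)^{M_-}$. By
the choice of $b$, the odd part of $W$ vanishes at $\theta$, so
$W(\theta)=W(-\theta)$. This gives
\[
 (\theta-1)^{M_+}(\theta+1)^{M_-}=\pm(\theta+1)^{M_+}(\theta-1)^{M_-}.
\]
Since $p$ is odd, $M_+=M_-$, and so $\ell=0$.

\smallskip\noindent\textbf{Condition (b).}
We use Pad\'e approximants to $\rho$. Write $\rho=\sum_l\rho_l$, where
$\rho_l\in\F_p[y]^{\Sigma_n}$ is homogeneous of degree $l$. For $j\geq1$, the $j$
equations
\[
 \sum_{i=0}^jV_i\rho_{l-i}=0,\qquad j+n<l\leq2j+n,
\]
have a nonzero solution $(V_0,\dots,V_j)$ in the domain $\F_p[y]^{\Sigma_n}$.
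Passing to homogeneous components, we may assume that $V_i$ is homogeneous of
degree $N+i$ for some integer $N$. Let $V=\sum_iV_i$, and let $-U$ be the sum of
the terms of $\rho V$ of degree at most $N+j+n$. Then $U+\rho V$ has order at
least $N+2j+n+1$, and $U-\rho V$ has order at least $N$.

The symmetric polynomial $f=U(y)+c_nV(y)$ is nonzero, because its two terms have
no monomial in $x$ in common, and its degree in $x$ is at most $2(N+j+n)$. So the
following degree is effective: $d=2(N+j+n)$, with $m_Q=N+2j+n+1$ when
$\sg(Q)=1$, $m_Q=N$ when $\sg(Q)=-1$, and $m=0$ elsewhere. It has
\[
 \delta=2^{n-1}(n-1),\qquad \ell=2^{n-1}(2j+n+1).
\]
Lemma~\ref{lem:cone} completes the proof.
\end{proof}

\section{The case $n=2$}

\begin{proposition}\label{prop:two}
If $p\geq5$ and $n=2$, then $\RR$ is not finitely generated.
\end{proposition}

\begin{proof}
Use the coordinates $s=x_1+x_2$ and $r=x_1-x_2$, so that $\bL=\F_p[s,r^2]$. The
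polynomial $q(z)=(z^2-1)(z^2-4)$ has four distinct roots in $\F_p$. The sixteen
points $q(s)=q(r)=0$ form eight orbits $P$, indexed by
$(s,r^2)\in\{\pm1,\pm2\}\times\{1,4\}$. Let $\sg(P)=\sg_1(s)\sg_2(r^2)$, where
$\sg_1$ is $1$ on $\{1,2\}$ and $-1$ on $\{-1,-2\}$, while $\sg_2(1)=1$ and
$\sg_2(4)=-1$. Summing over the eight orbits, put
\[
 \delta=2d-\sum_Pm_P,\qquad \ell=\sum_P\sg(P)m_P.
\]

\smallskip\noindent\textbf{Condition (a).}
Degrees and multiplicities add under products, so we may assume that $f$ is an
irreducible element of $\bar\F_p[s,r^2]$. Consider the pencil of quartics spanned
by $q(s)$ and $q(r)$. If $f$ does not divide a given member, B\'ezout's theorem in
the $(s,r)$-plane shows that $2\delta=4d-2\sum_Pm_P$ is at least the number of
their common zeros outside the sixteen points. Since $f$ cannot divide both
$q(s)$ and $q(r)$, we get $\delta\geq0$.

Suppose that $\delta=0$. Choose a zero of $f$ outside the sixteen points. The
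member of the pencil through that zero must be divisible by $f$. If that member
is $q(s)$, then $f$ is a multiple of $s-s_0$ for a root $s_0$ of $q$, and
$\ell=\sg_1(s_0)(1-1)=0$. Otherwise the member is
\[
 q(r)-cq(s)=\bigl(r^2-\tfrac52\bigr)^2-\bigl(\tfrac94+cq(s)\bigr)
\]
for some $c\in\bar\F_p$. Either this is irreducible in $\bar\F_p[s,r^2]$, or
$\frac94+cq(s)=h(s)^2$ and the factors are $r^2-\frac52\pm h(s)$. In the second
case, $h$ has degree $0$ or $2$ and its square is an even function, so $h$ is
even. In both cases $f$ is invariant under $s\mapsto-s$. Since $\sg_1$ is odd,
$\ell=0$.

\smallskip\noindent\textbf{Condition (b).}
For $j\geq1$, put $N=j^2$ and $d=4N+2$. Let $m_P=N+j\sg(P)$ on the eight orbits
and $m=0$ elsewhere. Counting monomials in $s$ and $r^2$ gives
$\dim F_d=(2N+2)^2$. Vanishing to order $m_P$ at the corresponding points of the
$(s,r^2)$-plane imposes at most
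\[
 \sum_P\frac{m_P(m_P+1)}2=4N^2+4j^2+4N=4N^2+8N<(2N+2)^2
\]
linear conditions. So $(d,m)$ is effective. It has $\delta=4$ and $\ell=8j$, and
Lemma~\ref{lem:cone} applies.
\end{proof}

\begin{proposition}\label{prop:three}
If $p=3$ and $n=2$, then $\RR$ is finitely generated.
\end{proposition}

\begin{proof}
We use \cite[Theorem~5.2]{To}, which concerns nine distinct rational points of
$\mathbb P^2$, over any field, that are the intersection of two cubics. Let $a'$ be
the number of collinear triples among them, and let $b'$ be the number of
partitions of the nine points into three collinear triples. The theorem says that
the total coordinate ring of the blow-up is finitely generated if $8-a'+b'=0$.

The nine points of $\F_3^2$ are the intersection of the cubics
$x_1^3-x_1z^2$ and $x_2^3-x_2z^2$. They lie on $a'=12$ lines, which fall into
$b'=4$ parallel classes. So the total coordinate ring
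\[
 \bigoplus_{d\in\Z,\ m\colon\F_3^2\to\Z}
 \{f\in\F_3[x_1,x_2]\mid\deg f\leq d,\ \operatorname{mult}_Qf\geq m_Q
 \text{ for all }Q\}
\]
is finitely generated. Its part in the gradings with $m$ symmetric is then
finitely generated, and $\RR$ is the ring of $\Sigma_2$-invariants of that part.
\end{proof}

This completes the proof of Theorem~\ref{thm:classification}.

\begin{remark}
For $p=2$, the cohomology is finitely generated when $n\leq2$, by \cite{Co2} and
\cite{CH1}. The proof of Proposition~\ref{prop:large} needs $1\neq-1$, and we do
not know whether $\RR$ is finitely generated for $p=2$ and $n\geq3$.
\end{remark}

\end{document}
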